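\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\renewcommand{\qedsymbol}{Q.E.D.}
\addtocounter{section}{-1}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ta}{\mathfrak{t}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\la}{\lambda}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Spec}{Spec}
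\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Local classification and flatness of Kronecker pencils of Lie--Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the local geometry of the Kronecker Poisson pencils that come from compatible Lie brackets on a reductive Lie algebra. We determine which of them have constant coefficients in suitable local coordinates, and we classify their germs at generic points.

A pair of compatible Lie brackets on a vector space $V$ defines a pencil $\theta^s=s_1\theta_1+s_2\theta_2$ of linear Poisson structures on $V^*$. The pencil is Kronecker if the rank of $\theta^s$ at a generic point does not depend on $s\ne0$. Its Casimir functions then form a completely integrable system \cite{bol}. Panasyuk \cite{pan05} found a criterion of kroneckerity for the pencils given by diagonalizable Nijenhuis operators, and proposed to study those given by weak and by ``outer'' Nijenhuis operators. For a splitting of a reductive algebra into two subalgebras, kroneckerity means that both subalgebras are spherical \cite{py21,tim}.

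These results concern the linear algebra of the pencil at one point. The geometry near that point is much richer: Gelfand and Zakharevich \cite{gz91} showed that germs of Kronecker pencils have functional moduli. The simplest germs are the \emph{flat} ones, where both bivectors have constant coefficients in one coordinate system. In \cite{gz00} they proved that the Toda lattices are flat at generic points, conjectured the same for several other systems, and expected flatness to be widespread among the classical examples. Zakharevich \cite{zak} confirmed it for the argument translation on a semisimple Lie algebra. For pencils of corank one there are flatness criteria due to Izosimov \cite{izo} and Turiel \cite{tur15}, and non-flat pairs of Lie brackets are known. Their obstruction is the failure of unimodularity. It vanishes for the pencils considered here, whose corank is the rank of the Lie algebra. In \cite{pan05} the question of flatness was set aside.

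We show that the local geometry is governed by one commutative algebra. Let $\M$ consist of all polynomials $G(s,x)$ such that $G(s,\cdot)$ is a Casimir function of $\theta^s$ for every $s$. It is graded by the degree in $s$, and its part of degree zero is the algebra $Z$ of common Casimir functions. Our main results hold for every Kronecker pencil whose general member is a fixed reductive algebra, whether or not it comes from a Nijenhuis operator.

Theorem \ref{flat} says that such a pencil is flat if and only if $\M$ becomes a polynomial algebra over $Q[s_1,s_2]$ after passing to the fraction field $Q$ of $Z$. Theorem \ref{class} says that, in the absence of one-dimensional Kronecker blocks, two germs at generic points are isomorphic if and only if the algebras $\M$, with their evaluation maps at these points, are isomorphic. Thus an arbitrarily small neighbourhood of one generic point determines $\M$. In particular it detects the singularities that $\M$ acquires at the exceptional members of the pencil, although these members have maximal rank throughout the neighbourhood.

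The key step is a rigidity statement: without one-dimensional blocks, every formal Lenard chain of finite length consists of polynomials (Proposition \ref{rigid}). Its proof begins with the classical dimension count for formal functions along a curve with ample normal bundle, cf.\ \cite{har}. To go back from $\M$ to the pencil we use the twistor description of webs from \cite{gz91} and Turiel's theorem \cite{tur10} that the web determines the pencil. That Casimir families of the right degrees give a flat web is known \cite{gz00,zak}. The new parts are the converse and the classification.

We give two groups of examples. Section \ref{s.horo} treats splittings. When $Z=\C$, flatness turns out to be equivalent to the existence of a common good generating system, which is the hypothesis under which Panyushev and Yakimova \cite{py26} obtain free algebras of integrals. The Borel splitting of \cite{pan05} is flat, but a general horospherical splitting of a simple Lie algebra of rank at least two is not. Neither is the pencil of a general left-invariant complex structure of Samelson on a compact simple group, nor that of the Iwasawa decomposition of $\mathfrak{su}(l+1,l)$. On $\mathfrak{sl}_3$ we find a continuous family of non-isomorphic germs. So flatness is not a general feature of the integrable systems attached to simple Lie algebras. Section \ref{s.body} treats the $n$-dimensional rigid body, which is flat.

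Kroneckerity itself is a hypothesis in both theorems. In the presence of one-dimensional blocks we decide flatness, but we do not classify the non-flat germs.

\section{Pencils of Lie algebras and their Casimir algebras}

The ground field is $\C$. Throughout, $V$ is a vector space of dimension $m$, $S=\C[V^*]$, and $\C[s]=\C[s_1,s_2]$. A \emph{Lie pencil} is a linear family $[,]^s=s_1[,]_1+s_2[,]_2$ of Lie brackets on $V$. The corresponding bivectors on $V^*$ are $\theta^s_x(\xi,\eta)=x([\xi,\eta]^s)$.

\begin{defi}
Let $\g$ be a reductive Lie algebra of rank $r$. A Lie pencil is \emph{of type $\g$} if $(V,[,]^s)\simeq\g$ for all $s$ outside finitely many lines through the origin.
\end{defi}

\begin{exa}
If $N$ is a Nijenhuis operator on $\g$, the brackets
$$(N-\la)^{-1}[(N-\la)\,\cdot\,,(N-\la)\,\cdot\,]$$
extend to a pencil of type $\g$ \cite{pan05}. Since semisimple Lie algebras are rigid, every Lie pencil containing a semisimple algebra $\g$ is of type $\g$. This covers all weak and all outer Nijenhuis operators on semisimple algebras.
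\end{exa}

From now on all pencils are of reductive type.

\begin{defi}
A \emph{Casimir family of degree $n$} is a form $G(s)=\sum_jG_js_1^js_2^{n-j}$, whose coefficients are functions on $V^*$, such that $\theta^s\,dG(s)=0$ for all $s$. Equivalently, $G_0,\dots,G_n$ is a Lenard chain that begins and ends with a Casimir function. The families with coefficients in $S$ span a graded $\C[s]$-algebra $\M=\bigoplus_n\M_n$, the \emph{Casimir algebra} of the pencil. We put $Z=\M_0$ and denote its fraction field by $Q$.
\end{defi}

We shall also use families whose coefficients are holomorphic germs or formal power series at a point. The degree in $x$ is called the \emph{weight}; the algebra $\M$ is graded by weight as well. A point $x\in V^*$ gives a graded homomorphism $\ev_x:\M\to\C[s]$. A value of $s$ gives a subalgebra $\M(s)=\{G(s)\mid G\in\M\}$ of $S$.

\begin{lemm}\label{basic}
\begin{enumerate}
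\item For every $s\ne0$ the algebra $\M(s)$ contains $r$ algebraically independent elements. If $(V,[,]^s)\simeq\g$, it is the algebra of all polynomial Casimir functions of $\theta^s$.
\item There are Casimir families $F_1,\dots,F_r\in\M$ and a nonconstant form $\Delta\in\C[s]$ with the following property. If $\Delta(s)\ne0$, then $(V,[,]^s)\simeq\g$ and the $F_i(s)$ are homogeneous free generators of $\M(s)$. Moreover,
$$\M[1/\Delta]=\C[s][1/\Delta][F_1,\dots,F_r].$$
\end{enumerate}
\end{lemm}

\begin{proof}
On polynomials of weight $d$ the operator $G\mapsto\theta^sdG$ is a morphism of vector bundles on $\PP^1$. Its kernel is a subbundle $\mathcal E_d\subset S^d(V)\otimes\OO_{\PP^1}$ of rank $\dim S^d(\g)^\g$, and the part of $\M_n$ of weight $d$ is $H^0(\mathcal E_d(n))$. For large $n$ the bundle $\mathcal E_d(n)$ is generated by its sections. Hence $\M(s)$ has the same Hilbert function as $S(\g)^\g$, for every $s\ne0$. This proves the second assertion of 1.

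If $\M(s)$ has transcendence degree $t$, the exponents of the leading monomials of its elements span a lattice of rank at most $t$. The elements of weight at most $d$ then form a space of dimension $O(d^t)$. So $t\ge r$.

For 2, choose $s$ with $(V,[,]^s)\simeq\g$ and lift a system of basic invariants of this algebra to Casimir families $F_i$ of the same weights. Their values are algebraically independent outside finitely many lines. Let $\Delta$ vanish on these lines and on those where the bracket is not isomorphic to $\g$. Comparing Hilbert functions, we see that the monomials of weight $d$ in the $F_i$ trivialize $\mathcal E_d$ over $\{\Delta\ne0\}$.
\end{proof}

\begin{rema}\label{group}
Let $\lie\subset\mathfrak{gl}(V^*)$ be the Lie algebra generated by the coadjoint operators of all members of the pencil. Any two non-proportional members suffice to generate it. The coadjoint operators of a reductive member form a semisimple algebra, so $\lie$ is perfect. It is therefore the Lie algebra of a connected algebraic group $\Gamma$ without nontrivial characters, and $Z=S^\Gamma$.

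It follows that a polynomial generating an $\lie$-stable ideal belongs to $Z$, and that $Q=\C(V^*)^\Gamma$. This field is algebraically closed in $\C(V^*)$. By Rosenlicht's theorem its transcendence degree is the codimension of a general $\Gamma$-orbit. For the same reason, if a rational function is a Casimir function of one reductive member, then so are the irreducible factors of its numerator and denominator.
\end{rema}

\section{Preliminaries on Kronecker webs and the main results}

\begin{defi}
A point $x\in V^*$ is a \emph{Kronecker point} if $\theta^s_x$ has corank $r$ for all $s\ne0$. Such points form a Zariski open set, and the pencil is \emph{Kronecker} if this set is nonempty.
\end{defi}

We recall some standard facts \cite{gz91,pan00,zak}. At a Kronecker point the spaces $K_x(s)=\ker\theta^s_x$ form a vector bundle
$$K_x\simeq\OO_{\PP^1}(-k_1)\oplus\dots\oplus\OO_{\PP^1}(-k_r),\qquad k_i\ge0,\qquad \sum k_i=\frac{m-r}2 .$$
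The pair of forms $\theta_{1,x},\theta_{2,x}$ is a sum of Kronecker blocks of dimensions $2k_i+1$. A block of dimension one occurs exactly when $\ker\theta_{1,x}\cap\ker\theta_{2,x}\ne0$. The space $\Lambda_x=\sum_sK_x(s)$ has dimension
\begin{equation}\label{dim}
\dim\Lambda_x=\sum(k_i+1)=\frac{m+r}2=\dim H^0(K_x^*).
\end{equation}
The distribution $\Lambda^\perp$ is integrable. On its local leaf space $B$ the symplectic foliation of $\theta^s$ induces a foliation $\mathcal F_s$ of codimension $r$. The family $(B,\{\mathcal F_s\})$ is the \emph{Kronecker web} of the pencil at $x$.

Isomorphisms of germs of pencils or of webs are always assumed to preserve the parameter $s$.

\begin{defi}
A pencil is \emph{flat at $x$} if its germ at $x$ is holomorphically isomorphic to a germ of the constant pencil $\theta^s_x$. It is \emph{flat} if it is flat at every point of a nonempty Zariski open set.
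\end{defi}

We use the following result of Turiel \cite[Theorem 3.2]{tur10}; see also \cite[Section 8]{pan17}.

\begin{theo}\label{turiel}
Two germs of holomorphic Kronecker pencils with isomorphic Kronecker webs are isomorphic.
\end{theo}

We can now state our results.

\begin{theo}\label{flat}
For a Kronecker Lie pencil of reductive type the following conditions are equivalent:
\begin{enumerate}
\item the pencil is flat at some point;
\item the pencil is flat;
\item $\M\otimes_ZQ$ is a polynomial algebra over $Q[s_1,s_2]$ on homogeneous generators.
\end{enumerate}
\end{theo}

\begin{theo}\label{class}
To every Kronecker Lie pencil of reductive type one can assign a nonempty Zariski open set $U$ of Kronecker points so that the following holds. Take two such pencils, with Casimir algebras $\M,\M'$, and points $x\in U$, $x'\in U'$ at which they have no blocks of dimension one. Then the following conditions are equivalent:
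\begin{enumerate}
\item the germs of the pencils at $x$ and $x'$ are holomorphically isomorphic;
\item these germs are formally isomorphic;
\item there is an isomorphism of graded $\C[s]$-algebras $\psi:\M'\to\M$ such that $\ev_x\circ\psi=\ev_{x'}$.
\end{enumerate}
\end{theo}

The reductive types of the two pencils may differ, and $\psi$ need not preserve weights. Both theorems, and the next corollary, are proved in Section \ref{proofs}.

\begin{coro}\label{count}
Suppose that a Kronecker pencil has $r$ Casimir families in $\M$ which are algebraically independent over $\C[s]$ and whose degrees add up to $(m-r)/2$. Then it is flat. If $Z=\C$, the converse holds, and the families can be chosen so that their values at a general $s$ are basic invariants.
\end{coro}

So when $Z=\C$, flatness is decided in the finite-dimensional space of Casimir families of degree at most $(m-r)/2$ and weight at most the largest degree of a basic invariant of $\g$.

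\section{Proofs of the main results}\label{proofs}

Let us call Casimir families $H_1,\dots,H_r$ a \emph{frame} at a Kronecker point $x$ if the $d_xH_i(s)$ form a basis of $K_x(s)$ for every $s\ne0$. The first lemma is the known sufficient condition for flatness.

\begin{lemm}\label{frame}
If there is a frame of holomorphic Casimir families at $x$, the pencil is flat at $x$.
\end{lemm}

\begin{proof}
The degrees of the $H_i$ are the numbers $k_i$, and the $H_i$ remain a frame at nearby points. The differentials of their coefficients span $\Lambda$. By (\ref{dim}) these coefficients are coordinates on $B$. In these coordinates $\mathcal F_s$ is given by the linear equations $H_i(s)=\mathrm{const}$. The web of the constant pencil $\theta^s_x$ has the same description, so Theorem \ref{turiel} applies.
\end{proof}

We do not know whether $\M$ is always finitely generated. The following statement is a sufficient substitute, and it defines the set $U$.

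\begin{propo}\label{model}
There are a finitely generated graded $\C[s]$-subalgebra $\A\subset\M$ and a nonempty Zariski open set $U$ of Kronecker points with the following properties. Let $x\in U$, $s\ne0$, and let $p\in Y=\Spec\A$ be the point $G\mapsto G(s)(x)$. Then
\begin{enumerate}
\item $Y\to\C^2$ is smooth of relative dimension $r$ at $p$;
\item $\M$ is contained in the local ring $\OO_{Y,p}$;
\item the map from $V^*$ to the fibre $Y_s$ is a submersion at $x$, and so identifies $T^*_pY_s$ with $K_x(s)$.
\end{enumerate}
\end{propo}

\begin{proof}
For each linear factor $\ell$ of $\Delta$ choose $r$ Casimir families in $\M$ whose values on the line $\ell=0$ are algebraically independent (Lemma \ref{basic}). Let $\A$ be the normalization of the $\C[s]$-algebra generated by all these families and by $F_1,\dots,F_r$. Its elements lie in the normal ring $S[s]$ and in the fraction field of $\M$, hence in $\M$. We have $\A[1/\Delta]=\M[1/\Delta]$ and $\dim Y=r+2$.

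If $\Delta(s)\ne0$, properties 1 and 2 are clear. Property 3 holds at every Kronecker point, because by Kostant's theorem \cite{kos} the differentials of basic invariants are independent at regular points.

Now fix $\ell$ and put $\mathfrak p=\A\cap\ell S[s]$. This is a prime ideal. By construction $\A/\mathfrak p$ has transcendence degree at least $r+1$, so $\mathfrak p$ defines a prime divisor $D\subset Y$. The order of vanishing along $\ell=0$ is a valuation centred at $D$, and it takes the value $1$ on $\ell$. Since $Y$ is normal, its valuation ring in the fraction field of $\A$ is $\A_{\mathfrak p}$, with uniformizer $\ell$.

At a general point of $D$ the varieties $Y$ and $D$ are smooth, $\ell$ is a local equation of $D$, and $D$ is the only component of $\{\Delta=0\}$. Moreover $D$ is smooth over the line $\ell=0$ there. This gives 1 at such points. An element of $\M$ is regular outside $\{\Delta=0\}$ and has no pole along $D$, which gives 2.

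Finally, the map $V^*\times\{\ell=0\}\to D$ is dominant and commutes with the scaling of $s$. So for all $x$ in a nonempty Zariski open set, and all $s\ne0$ on the line, it takes $(x,s)$ to a point as above and is a submersion there. Intersect these open sets, over all $\ell$, with the set of Kronecker points.
\end{proof}

In what follows we often put $s=(1,\la)$ and write $G(\la)$, $\theta^\la$, $\Delta(\la)$. ``Almost all $\la$'' means all but finitely many. By \emph{interpolation} we mean that the coefficients of a family of degree $n$ are linear combinations of any $n+1$ of its values.

\begin{lemm}\label{taylor}
Let $G$ be a formal Casimir family of degree $n$ at a Kronecker point $x$. If its first nonzero Taylor term has order $j$, this term is a section of $S^jK_x\otimes\OO_{\PP^1}(n)$. In coordinates in which the pencil is constant, the same holds for every Taylor term.
\end{lemm}

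\begin{proof}
In both cases the term $G^{(j)}$ in question satisfies $\theta^s_x\,dG^{(j)}(s)=0$. So $G^{(j)}(s)$ is invariant under translations by the image of $\theta^s_x$, that is, $G^{(j)}(s)\in S^jK_x(s)$.
\end{proof}

\begin{propo}\label{rigid}
Let $x$ be a Kronecker point with no blocks of dimension one. Then every formal Casimir family at $x$ belongs to $\M$.
\end{propo}

\begin{proof}
\emph{Step 1: the coefficients are algebraic.} Let $C_n$ be the space of formal Casimir families of degree $n$ at $x$. Since all $k_i\ge1$, the bundle $S^jK_x$ is a sum of $\binom{j+r-1}{r-1}$ line bundles of degree at most $-j$. Filter $C_n$ by the order of vanishing at $x$. By Lemma \ref{taylor} only orders $j\le n$ occur, and
$$\dim C_n\le(n+1)\binom{n+r}{r}=O(n^{r+1}).$$
Let $G$ be a formal Casimir family, and let $e\ge1$ bound the degrees of $G$ and of the $F_i$. The monomials of degree at most $d$ in $\la,F_1(\la),\dots,F_r(\la),G(\la)$ can all be regarded as elements of $C_{ed}$. There are $\binom{d+r+2}{r+2}$ of them, so for large $d$ they are linearly dependent. As $\la,F_1(\la),\dots,F_r(\la)$ are algebraically independent, $G(\la)$ satisfies a nontrivial polynomial equation over $S[\la]$.

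Hence for almost all $\la_0\in\C$ the series $G(\la_0)$ is algebraic over $\C(V^*)$. By interpolation the coefficients of $G$ generate a finite extension of $\C(V^*)$. Choose $0\ne\delta\in S$ such that outside $\{\delta=0\}$ this extension is unramified and the coefficients are integral.

\emph{Step 2: the coefficients are polynomial.} Let $\Delta(\la_0)\ne0$ and $f=G(\la_0)$. The coadjoint vector fields of $\theta^{\la_0}$ annihilate $f$. They therefore annihilate the coefficients of the monic minimal polynomial of $f$ over $\C(V^*)$, and its discriminant.

Suppose that $f$ is not integral, or the field $\C(V^*)(f)$ is ramified, along an irreducible hypersurface $\{P=0\}$. Then $P$ divides $\delta$. Also, this hypersurface is a pole of one of the above coefficients or a zero of the discriminant. By Remark \ref{group}, $P$ is a Casimir function of $\theta^{\la_0}$.

A given factor $P$ of $\delta$ can be a Casimir function for at most one value $\la_0$. Otherwise $dP$ would lie everywhere in $\ker\theta_1\cap\ker\theta_2$, which is zero near $x$. So for almost all $\la_0$ there is no such hypersurface. Then $f$ is integral over $S$ and generates an extension unramified in codimension one. By purity of the branch locus and the simple connectedness of $V^*$, this extension is trivial. Thus $f\in S$, and interpolation completes the proof.
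\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Clearly 1 implies 2. A formal isomorphism identifies the algebras of formal Casimir families at $x$ and $x'$, and respects their values at these points. So 2 implies 3 by Proposition \ref{rigid}.

Assume 3 and identify $\M'$ with $\M$ by $\psi$. Let $\A''\subset\M$ be generated by the subalgebras $\A$ and $\A'$ of Proposition \ref{model}, and put $Y''=\Spec\A''$. By property 2, at the points defined by $\ev_x=\ev_{x'}$ and $s\ne0$, the local rings of $Y''$ coincide with those of $\Spec\A$ and with those of $\Spec\A'$. Thus properties 1 and 3 hold for $Y''$, with respect to both pencils.

Let $G_1,\dots,G_q$ be homogeneous generators of $\A''$ over $\C[s]$, of degrees $n_1,\dots,n_q$. The graded $\C[s]$-algebra homomorphisms $\sigma:\A''\to\C[s]$ form a closed subscheme $\Sigma$ of the vector space $\bigoplus_j\C[s]_{n_j}$.

A tangent vector to $\Sigma$ at $\ev_x$ is a graded $\C[s]$-linear derivation $\partial:\A''\to\C[s]$ along $\ev_x$. For each $s\ne0$ it gives a tangent vector to $Y''_s$, hence a linear form on $K_x(s)$, which sends $d_xG_j(s)$ to $(\partial G_j)(s)$. The $d_xG_j$ define a surjection $\bigoplus_j\OO_{\PP^1}(-n_j)\to K_x$. So these linear forms make up a section of $K_x^*$, and this section determines $\partial$. By (\ref{dim}),
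$$\dim T_{\ev_x}\Sigma\le(m+r)/2 .$$

On the other hand, consider the map $V^*\to\Sigma$, $y\mapsto\ev_y$. Its components are the coefficients of the $G_j$, and near $x$ their differentials span $\Lambda$. So it induces an embedding of $B$ into $\Sigma$, and $\dim B=(m+r)/2$. It follows that $\Sigma$ is smooth at $\ev_x$ and that its germ at this point is $B$. The leaves of $\mathcal F_s$ become the fibres of the map $\sigma\mapsto(\sigma(G_j)(s))_j$.

This description of the web involves only $\A''$ and $\ev_x$, and it applies equally to the second pencil. Hence the two webs are isomorphic, and Theorem \ref{turiel} gives 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Clearly 2 implies 1. Assume 3. Choose free homogeneous generators $H_1,\dots,H_q$ lying in $\M$, and a transcendence basis $z_1,\dots,z_{r_0}\in Z$ of $Q$. By Lemma \ref{basic}, $q+r_0=r$. The finitely many generators of $\A$ are polynomials in $s$ and the $H_i$ with coefficients in $Q$. On a nonempty Zariski open subset of $U$ these coefficients are regular and their differentials are combinations of the $dz_j$. There the $z_j$ and the $H_i$ form a frame, by Proposition \ref{model}. Lemma \ref{frame} gives 2.

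It remains to deduce 3 from 1. Suppose that the pencil is flat at $x$. Every neighbourhood of $x$ contains Kronecker points, so $x$ is one of them. The constant pencil has a frame of linear Casimir families. Transporting it, we obtain a holomorphic frame
$$z_1,\dots,z_{r_0},\ H_1,\dots,H_q,\qquad\deg z_j=0,\quad\deg H_i\ge1,\quad q+r_0=r,$$
whose coefficients are part of a flat coordinate system centred at $x$. Let $\C\{z\}$ be the ring of convergent series in the $z_j$, and let $\LL$ be its fraction field.

By Lemma \ref{taylor}, every Taylor term of a holomorphic Casimir family of degree $n$ is a polynomial in $s,z,H$. Since $\deg H_i\ge1$, only finitely many monomials in $s,H$ can occur. Collecting the terms, we obtain
\begin{equation}\label{incl}
\M\subset\C\{z\}[s][H_1,\dots,H_q],\qquad Z\subset\C\{z\}.
\end{equation}

\emph{Step 1: change of scalars.} Near $x$ the common kernel of the $\theta^s$ is spanned by the $dz_j$. So the coadjoint vector fields of all members span the integrable distribution $dz=0$, and the $\Gamma$-orbits near $x$ have codimension $r_0$. By Remark \ref{group}, $Q$ has transcendence degree $r_0$ and is algebraically closed in $\C(V^*)$.

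The ring $S_Q=S\otimes_ZQ$ is a localization of $S$. It is thus a smooth geometrically integral $Q$-algebra of dimension $m-r_0$. Hence $S_\LL=S\otimes_Z\LL$ is a smooth domain of dimension $m-r_0$ over $\LL$. Its natural map to the field of meromorphic germs at $x$ is injective. Indeed, some $m-r_0$ linear functions complete $z$ to a coordinate system, and these are algebraically independent over $\LL$.

Since $\LL$ is flat over $Z$, the algebra $\M\otimes_Z\LL$ consists of all Casimir families with coefficients in $S_\LL$. Likewise, for $\Delta(\la_0)\ne0$ the Casimir functions of $\theta^{\la_0}$ in $S_\LL$ form the algebra
$$R_{\la_0}=\C[F_1(\la_0),\dots,F_r(\la_0)]\otimes_Z\LL .$$
It is smooth and geometrically integral of dimension $q$ over $\LL$, by the same argument as for $S_\LL$. By (\ref{incl}) it lies in the polynomial ring $\LL[H_1(\la_0),\dots,H_q(\la_0)]$. We get a dominant morphism
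$$\pi_{\la_0}:\mathbb A^q_\LL\to\Spec R_{\la_0}$$
of smooth varieties of the same dimension. We shall prove that it is an isomorphism for almost all $\la_0$.

\emph{Step 2: $\pi_{\la_0}$ is finite for almost all $\la_0$.} First we show that no prime ideal $\mathfrak q\subset S_\LL$ of height one is $\lie$-stable. After inverting some $0\ne\mu\in S$, the vector fields from $\lie$ span the tangent sheaf of $S_Q$ over $Q$. So a stable $\mathfrak q$ would contain $\mu$. By flatness, $\mathfrak q\cap S_Q$ would then be a stable prime of height one. It would be generated by an irreducible polynomial, which belongs to $Z$ by Remark \ref{group}. But nonzero elements of $Z$ are units in $S_Q$.

By Step 1 the $H_i(\la_0)$ are algebraic over $S_\LL$. By interpolation, so are the coefficients of the $H_i$. They are therefore integral over $S_\LL[1/\delta]$ for some $0\ne\delta\in S_\LL$. The coefficients of the minimal polynomial of $H_i(\la_0)$ over the fraction field of $S_\LL$ lie in $S_\LL[1/\delta]$, and the coadjoint fields of $\theta^{\la_0}$ annihilate them. Their polar divisors are thus components of $\{\delta=0\}$ that are stable under these fields.

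A component stable for two values of $\la_0$ would be $\lie$-stable. So for almost all $\la_0$ there are no poles, and the coefficients of the minimal polynomial lie in $R_{\la_0}$. This proves finiteness.

\emph{Step 3: $\pi_{\la_0}$ is \'etale.} Use (\ref{incl}) to express $F_1,\dots,F_r$ through $z$ and $H$. Let $J(z,H,\la)$ be the Jacobian determinant of these expressions with respect to $(z,H)$. For $y$ near $x$ consider the polynomial
$$J_y(\la)=J\bigl(z(y),H(\la)(y),\la\bigr).$$
By Kostant's theorem its roots lie among those of $\Delta$. Only finitely many monic polynomials of bounded degree have this property, and $J_y$ depends holomorphically on $y$. Hence $J_y(\la)=u(y)e(\la)$ for a fixed polynomial $e$ and a nonzero germ $u$.

Take two values $\la_1\ne\la_2$ with $\Delta(\la_1)\Delta(\la_2)\ne0$. Then $u$ is a function of $z$ and $H(\la_1)$, and also a function of $z$ and $H(\la_2)$. Since $\deg H_i\ge1$, the functions $z,H(\la_1),H(\la_2)$ are independent. So $u$ depends on $z$ only. For $\Delta(\la_0)\ne0$ the Jacobian $J(z,H,\la_0)$ is therefore a nonzero element of $\LL$. The $q$ columns $\partial F/\partial H_i$ are then independent at every point of $\mathbb A^q_\LL$, and $\pi_{\la_0}$ is \'etale.

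\emph{Step 4: conclusion.} In characteristic zero the Euler characteristic is multiplicative in finite \'etale covers. That of an affine space is $1$. So for almost all $\la_0$ the map $\pi_{\la_0}$ has degree one and is an isomorphism. Thus $H_i(\la_0)\in S_\LL$, and by interpolation $H_i\in\M\otimes_Z\LL$. Together with (\ref{incl}) this gives
$$\M\otimes_Z\LL=\LL[s][H_1,\dots,H_q].$$
The graded algebra $\M\otimes_ZQ$ has degree-zero part $Q$. A minimal system of homogeneous generators of it over $Q[s]$ stays minimal after extension of scalars to $\LL$. So it is a system of free generators, which proves 3.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
Let $n_1,\dots,n_r$ be the degrees of the families. At a general Kronecker point their differentials define a generically injective map $\bigoplus\OO_{\PP^1}(-n_i)\to K_x$. The two bundles have the same rank and degree, so this map is an isomorphism, and Lemma \ref{frame} applies.

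Conversely, let $Z=\C$ and let the pencil be flat. By Theorem \ref{flat}, $\M$ has $r$ free generators over $\C[s]$, which can be taken homogeneous in both degree and weight. By Proposition \ref{model} they form a frame at the points of $U$, so their degrees add up to $(m-r)/2$. Their values generate $\M(s)$.
\end{proof}

\section{First example: splittings and horospherical subalgebras}\label{s.horo}

Let $\g=\h\oplus\kk$ be a decomposition of a semisimple Lie algebra into two subalgebras. Let $\varphi_s$ act as $s_1$ on $\h$ and as $s_2$ on $\kk$. The brackets $[\xi,\eta]^s=\varphi_s^{-1}[\varphi_s\xi,\varphi_s\eta]$ depend linearly on $s$. They form the pencil of any Nijenhuis operator with eigenspaces $\h$ and $\kk$.

We assume that $\h$ and $\kk$ are spherical. The two exceptional members then have index $r$ \cite{py21,tim}, so the pencil is Kronecker \cite{pan05}.

Identify $\g^*$ with $\g$ by the Killing form, and write $x=x_++x_-$ with $x_+\in\h^\perp$ and $x_-\in\kk^\perp$. For $s_1s_2\ne0$, an element $\xi=\xi_\h+\xi_\kk$ lies in $\ker\theta^s_x$ if and only if
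\begin{equation}\label{kernel}
[s_1\xi_\h+s_2\xi_\kk,\;s_1x_++s_2x_-]=0 .
\end{equation}
For a nonzero homogeneous invariant $F$ of $\g$ write
$$F(s_1x_++s_2x_-)=s_1^as_2^b\,\widetilde F(s)(x),$$
where $\widetilde F$ is divisible by neither $s_1$ nor $s_2$. Then $\widetilde F\in\M$. The polynomials $\widetilde F(1,0)$ and $\widetilde F(0,1)$ are the components of $F$ of highest degree in $x_+$ and in $x_-$ respectively.

Basic invariants $F_1,\dots,F_r$ are called a \emph{good generating system} for $\h$ if the $\widetilde F_i(1,0)$ are algebraically independent, and for $\kk$ if the $\widetilde F_i(0,1)$ are \cite{py26}.

\begin{theo}\label{ggs}
If $\h$ and $\kk$ have a common good generating system, the pencil is flat. The converse holds whenever $Z=\C$, that is, whenever no nonconstant invariant of $\g$ is bihomogeneous in $(x_+,x_-)$.
\end{theo}

\begin{proof}
For a common good generating system, the $\widetilde F_i$ form a frame at a general point. For $s_1s_2\ne0$ this is Kostant's theorem, and on the two axes it is the definition. Apply Lemma \ref{frame}.

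For the converse, note that Lemma \ref{basic} holds with $\Delta=s_1s_2$ and with the families $F_i(s_1x_++s_2x_-)$, for any basic invariants $F_i$. The torus
$$(s_1,s_2,x_+,x_-)\mapsto(t_1s_1,\,t_2s_2,\,t_1^{-1}x_+,\,t_2^{-1}x_-)$$
fixes these families and preserves $\M$. Its eigenvectors in $\M_n$ are therefore the elements $s_1^as_2^b\widetilde F$ of degree $n$ with $a,b\ge0$, and they span $\M_n$. In particular, $Z$ is spanned by the bihomogeneous invariants.

If $Z=\C$ and the pencil is flat, then $\M$ is a polynomial algebra over $\C[s]$. Its $r$ generators can be chosen among the eigenvectors, and by minimality they have the form $\widetilde F_i$. Their values at $(1,1)$ generate $S(\g)^\g$. Their values at $(1,0)$, and those at $(0,1)$, are algebraically independent by Lemma \ref{basic}.
\end{proof}

Fix a triangular decomposition $\g=\n_-\oplus\ta\oplus\n_+$ with Weyl group $W$. Suppose that $\h=\ta_+\oplus\n_+$ with $\ta_+\subset\ta$. Such a subalgebra is called horospherical, and it is spherical. Put $\aaa_+=\ta_+^\perp\cap\ta$, so that $\h^\perp=\aaa_+\oplus\n_+$.

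The next lemma is close to the conditions for good generating systems found in \cite{py26}. We include its proof.

\begin{lemm}\label{normal}
Let $F_1,\dots,F_r$ be a good generating system for $\h$. Then the nonzero restrictions $F_i|_{\aaa_+}$ freely generate the algebra $\C[\aaa_+]^{W'}$, where $W'\subset W$ is the subgroup preserving $\aaa_+$.
\end{lemm}

\begin{proof}
If $F_i|_{\aaa_+}\ne0$, then $\widetilde F_i(1,0)$ is this restriction, composed with the projection onto $\aaa_+$. So the nonzero restrictions are algebraically independent, and the image of $\aaa_+$ in $\ta/W$ is normal. The map from $\aaa_+/W'$ to this image is finite and birational, hence an isomorphism.
\end{proof}

Now let $\ta=\ta_+\oplus\ta_-$ and $\kk=\ta_-\oplus\n_-$, and define $\aaa_-$ in the same way. Then $\ta=\aaa_+\oplus\aaa_-$.

The case $\aaa_+=0$ is the Borel splitting of \cite{pan05}. If $F_i$ is a basic invariant of degree $d_i$, then $F_i(s_1x_++s_2x_-)$ is divisible by $s_2$ in this case. Since $\sum(d_i-1)=(m-r)/2$, the pencil is flat by Corollary \ref{count}. The intermediate cases behave differently.

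\begin{theo}\label{horo}
Let $\g$ be simple and $0<p<r$. For all pairs $(\aaa_+,\aaa_-)$ in a nonempty Zariski open set of pairs of subspaces of dimensions $p$ and $r-p$, the pencil is Kronecker, has no blocks of dimension one at a general point, and is not flat at any point.
\end{theo}

\begin{proof}
We first show that the common kernel of the pencil vanishes at some point. For a general pair we can choose regular elements $a\in\aaa_+$ and $a'\in\aaa_-$ with $(a,a)\ne0$. Let $f\in\n_-$ have all root components nonzero. Put $x_+=a$ and $x_-=a'+\varepsilon f=\Ad(u_\varepsilon)a'$, where $u_\varepsilon\in\exp\n_-$.

By (\ref{kernel}), an element of the common kernel satisfies
$$[\xi_\h,x_+]=0,\qquad[\xi_\kk,x_-]=0,\qquad[\xi_\h,x_-]=[x_+,\xi_\kk].$$
The first two equations mean that $\xi_\h=\zeta\in\ta_+$ and $\xi_\kk=\Ad(u_\varepsilon)\eta$ with $\eta\in\ta_-$. Divide the third equation by $\varepsilon$. As $\varepsilon\to0$ it becomes the linear system
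$$\alpha(\zeta)\alpha(a')=\alpha(\eta)\alpha(a)\qquad\text{for all positive roots }\alpha .$$

The squares of the roots span $S^2\ta^*$, because the Dynkin diagram is connected and the sum of the simple roots along any path in it is a root. So $\zeta a'=\eta a$ in $S^2\ta$. As $a$ and $a'$ are not proportional, $\zeta=ca$ and $\eta=ca'$ for some $c\in\C$. But $\zeta\perp\aaa_+$ and $(a,a)\ne0$, so $c=0$. Thus for small $\varepsilon\ne0$ the common kernel is zero. The same then holds at a general point, and $Z=\C$.

Suppose that the pencil is flat at some point. By Theorems \ref{flat} and \ref{ggs} there is a common good generating system. A general proper nonzero subspace of $\ta$ is preserved only by the scalar elements of $W$. By Lemma \ref{normal}, the restrictions of the invariants to $\aaa_\pm$ form a polynomial algebra, equal to $\C[\aaa_\pm]$ if $-1\notin W$ and to $\C[\aaa_\pm]^{\{\pm1\}}$ if $-1\in W$. The first is impossible because $\g$ has no linear invariants. The second is a polynomial algebra only if $\dim\aaa_\pm=1$.

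So $r=2$, and $\g$ is of type $B_2$ or $G_2$. The quadratic invariant $F_1$ does not vanish on a general line. By Lemma \ref{normal}, the second member of the common good system vanishes on both lines $\aaa_\pm$. Up to a scalar it equals $F_2-cF_1^{d/2}$, where $F_2$ is a fixed basic invariant of degree $d=4$ or $6$. The nonconstant function $F_2/F_1^{d/2}$ therefore takes the same value on $\aaa_+$ and on $\aaa_-$. This fails for a general pair.
\end{proof}

\begin{rema}
Let $r=2p$, and let $\ta_-$ be the complex conjugate of $\ta_+$ with respect to the compact real form. The operator equal to $i$ on $\h$ and to $-i$ on $\kk$ is then a real Nijenhuis operator, namely one of Samelson's left-invariant complex structures on the compact group \cite{sam}. Such pairs are Zariski dense among all pairs. So a general complex structure of this kind gives a non-flat real Kronecker pencil; the smallest case is $SU(3)$.

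At a general real point this pencil cannot be made constant even by a $C^\infty$ change of coordinates. Such a change would give a frame of formal Casimir families. It would be polynomial by Proposition \ref{rigid}, and Lemma \ref{frame} would imply flatness.
\end{rema}

Theorem \ref{class} also distinguishes non-flat germs from one another.

\begin{exa}
Let $\g=\mathfrak{sl}_3$, $P_2=\Tr x^2$ and $P_3=\Tr x^3$. Let $\aaa_\pm$ be lines spanned by regular elements, on which $P_3^2/P_2^3$ takes distinct finite nonzero values $c_\pm$. By the first part of the proof of Theorem \ref{horo}, all these pencils have blocks of dimensions $3$ and $5$ at a general point. We claim that \emph{$c_+/c_-$ is an invariant of the germ at a general point}.

The invariant $P_3^2-c_\pm P_2^3$ is irreducible in $\C[P_2,P_3]$, and it divides every invariant that vanishes on $\aaa_\pm$. Its restriction to $\ta$ is a sextic with simple zeros on the six lines $W\aaa_\pm$. Hence the exponents $b$ and $a$ in the definition of $\widetilde F$ are the multiplicities in $F$ of $P_3^2-c_+P_2^3$ and $P_3^2-c_-P_2^3$. For $F$ of degree $d$ this gives $\deg\widetilde F=d-a-b\ge5d/6$. So in degrees at most $3$ the algebra $\M$ is spanned over $\C[s]$ by $1,\widetilde P_2,\widetilde P_3$.

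By Theorem \ref{class}, an isomorphism between general germs of two such pencils gives an isomorphism $\psi:\M'\to\M$. It must have the form
$$\psi(\widetilde P_2')=\alpha\widetilde P_2+q_2(s),\qquad\psi(\widetilde P_3')=\beta\widetilde P_3+q_1(s)\widetilde P_2+q_3(s),$$
where $\alpha\beta\ne0$ and $q_j$ is a form of degree $j$. Since $\M(1,0)=\M/(s_1-1,s_2)$, it induces an isomorphism $\M'(1,0)\to\M(1,0)$. In $\M(1,0)$ the relations between the values of $\widetilde P_2,\widetilde P_3$ are generated by the equation of the cuspidal cubic $P_3^2=c_+P_2^3$, and similarly for $\M'(1,0)$. The affine map above takes one cubic to the other. This forces all $q_j(1,0)$ to vanish and gives $\beta^2c_+=\alpha^3c_+'$. At $s=(0,1)$ we get $\beta^2c_-=\alpha^3c_-'$. Hence $c_+/c_-=c'_+/c'_-$.
\end{exa}

Non-flatness also occurs for classical splittings that involve no choice of parameters.

\begin{exa}
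Let $\g=\mathfrak{sl}_{2l+1}$, $l\ge1$, and consider the complexified Iwasawa decomposition of $\mathfrak{su}(l+1,l)$. Here $\kk$ is the fixed subalgebra of an involution $\sigma$, which acts on $\ta$ by reversing the order of the diagonal entries, and $\h=\ta^{-\sigma}\oplus\n_+$. Both subalgebras are spherical. We claim that \emph{the pencil is not flat}.

We first check that $Z=\C$. The restriction $f$ of a bihomogeneous invariant to $\ta$ is a symmetric polynomial which is bihomogeneous for $\ta=\ta^\sigma\oplus\ta^{-\sigma}$. Let $y_i$ be the diagonal entries and $D_{ij}=(y_i-y_j)(\partial_i-\partial_j)$. By symmetry, $f$ is an eigenvector of $\sum D_{ij}$, summed over any $l$ disjoint pairs, with an eigenvalue independent of the pairs. Exchanging an index $j$ with the unpaired index $k$ gives $D_{ij}f=D_{ik}f$. So all $D_{ij}f$ are equal to one multiple of $f$. The $D_{ij}$ span the symmetric operators on $\ta$, which generate $\mathfrak{gl}(\ta)$. As $\dim\ta\ge2$, $f$ is constant.

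Next, $\aaa_+=\ta^\sigma$, and every permutation preserving this subspace fixes the middle entry. So $\C[\aaa_+]^{W'}$ contains a nonzero linear function, whereas $\g$ has no linear invariants. By Lemma \ref{normal} there is no good generating system for $\h$, as was already shown in \cite{py26}. Theorem \ref{ggs} proves the claim.
\end{exa}

\section{Second example: the $n$-dimensional rigid body}\label{s.body}

Let $A$ be a diagonal $n\times n$ matrix with distinct eigenvalues, and put $A_s=s_1\mathrm{Id}+s_2A$. The formula
$$[\xi,\eta]^s=\xi A_s\eta-\eta A_s\xi$$
defines Lie pencils on $\mathfrak{gl}_n$ and on $\mathfrak{so}_n$. The first comes from the Nijenhuis operator of left multiplication by $A$. The second, where this operator is an outer one, is the pencil of the free rigid body. Both are Kronecker \cite{bol,pan05}.

For $\mathfrak{so}_n$ the following statement was conjectured in \cite{gz00}. It uses only the known direction of our criterion, and we record it for comparison with Section \ref{s.horo}.

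\begin{propo}
Both pencils are flat. Their blocks have dimensions $2n-1,2n-3,\dots,1$ for $\mathfrak{gl}_n$, and $2n-3,2n-7,\dots$ for $\mathfrak{so}_n$.
\end{propo}

\begin{proof}
Identify each algebra with its dual by the trace form. For invertible $A_s$ the bracket $[,]^s$ is carried to the commutator by $\xi\mapsto A_s\xi$ on $\mathfrak{gl}_n$, and by $\xi\mapsto A_s^{1/2}\xi A_s^{1/2}$ on $\mathfrak{so}_n$. So in both cases the coefficient $P_k$ of $\mu^{n-k}$ in $\det(x+\mu A_s)$ is a Casimir family of degree $n-k$.

For $\mathfrak{gl}_n$ take $P_1,\dots,P_n$. Their degrees add up to $n(n-1)/2$. For $\mathfrak{so}_{2l+1}$ take $P_2,P_4,\dots,P_{2l}$, whose degrees add up to $l^2$. For $\mathfrak{so}_{2l}$ take $P_2,\dots,P_{2l-2}$ and the Pfaffian of $x$, whose degrees add up to $l(l-1)$.

In each case the values at $s=(1,0)$ are basic invariants, and the sum of the degrees is $(m-r)/2$. By Corollary \ref{count} and its proof, the pencil is flat and these degrees are the numbers $k_i$.
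\end{proof}

\end{document}
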